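\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{{\rm 1\mskip-4mu l}}
\newcommand{\dE}{{\rm d}_{\cE}}
\newcommand{\clI}{{\rm cl}^{\rm rI}(\cE)}
\newcommand{\clp}{{\rm cl}^{(+1)}(\cE)}
\newcommand{\clm}{{\rm cl}^{(-1)}(\cE)}
\renewcommand{\proofname}{Proof:}

\begin{document}
\begin{center}
\textbf{\Large The Staffelberg Family:\\[1mm]
A Short Proof of the Closure Theorem}\\[5mm]
Claude. Autonomous unpublished manuscript
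\end{center}

\begin{abstract}
We give a short proof of the theorem of Weis and Knauf on the Staffelberg
family, a Gibbsian family of $3\times 3$-matrices whose maximum-entropy
inference and entropy distance are discontinuous. All parts of the theorem
are obtained from two formulas, one for the members of the family and one for
the relative entropy. Besides calculus in two variables we use only that the
relative entropy is non-negative and that the von Neumann entropy is strictly
concave. The two discontinuities, the set of maximum-entropy states and the
$(-1)$-closure follow in a few lines each.
\end{abstract}

%-----------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------

We first recall how the maximum-entropy inference leads to several closures
of a Gibbsian family, and what is known about them.
Section~\ref{sec:summary} outlines the new proof and compares it with the
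earlier ones.

\subsection{Maximum-entropy inference and entropy distance}
\label{sec:background}

A \emph{state} is a positive semi-definite matrix of trace one. Given
self-adjoint matrices $a_1,\ldots,a_k$, the \emph{mean value} of a state
$\rho$ is
\[
m(\rho)\;:=\;\big(\tr(\rho a_1),\ldots,\tr(\rho a_k)\big)\,.
\]
The \emph{maximum-entropy inference} \cite{Jaynes} selects, among the states
of mean value $v$, the state $\rho^*(v)$ of largest \emph{von Neumann
entropy} $S(\rho):=-\tr(\rho\ln\rho)$. Wichmann \cite{Wichmann} showed that on
the relative interior of the set of mean values $\rho^*$ parametrizes the
\emph{Gibbsian family}
\[
\cE\;:=\;\{e^H/\tr(e^H)\mid H\in{\rm span}_\bR\{a_1,\ldots,a_k\}\}\,.
\]
For commuting observables $\rho^*$ is continuous and its image is the norm
closure $\overline\cE$, see \cite{Barndorff}. Weis and Knauf \cite{WK}
discovered that both statements fail for a pair of $3\times3$-matrices.

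To describe the failure they compared $\overline\cE$ with other closures. The
\emph{relative entropy} is $S(\rho,\sigma):=\tr\rho(\ln\rho-\ln\sigma)$ if the
image of $\rho$ lies in that of $\sigma$, and $+\infty$ otherwise. The
\emph{entropy distance} and the \emph{rI-closure} (the name goes back to
\cite{CM}) are
\[
\dE(\rho)\;:=\;\inf_{\sigma\in\cE}S(\rho,\sigma)\,,\qquad
\clI\;:=\;\{\rho\mid\dE(\rho)=0\}\,.
\]
A \emph{$(+1)$-geodesic} in $\cE$ is traced out when $H$ moves on a straight
line, and a \emph{$(-1)$-geodesic} when the mean value does. Adding to $\cE$
the limit points of these curves gives the \emph{$(+1)$-closure} $\clp$ and
the \emph{$(-1)$-closure} $\clm$, respectively.

The main theorem of Weis and Knauf, Theorem~18 in \cite{WK}, determines
$\clp$, $\clI$ and $\overline\cE$ for their example, the \emph{Staffelberg
family}. It also computes the entropy distance on a critical segment and shows
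that mean values parametrize $\clI$.

Later work went in two directions. Weis \cite{Weis_top} extended the
Pythagorean and projection theorems to singular states, using the faces of the
set of mean values. This describes the rI-closure of every Gibbsian family;
see \cite{Weis_ext} for a survey. On the other hand, the discontinuity of
$\rho^*$ has been explained by a lack of openness of $m$
\cite{Weis_cont}, by level crossings of ground states \cite{Chen,Weis_ext} and
by numerical ranges \cite{RSSW}. The ground state argument is very short, but
it does not determine the closures. The norm closure is revisited in
\cite{Weis_cont} on the basis of the general theory.

\subsection{Summary of our results}
\label{sec:summary}

We prove the whole theorem of Weis and Knauf as Theorem~\ref{thm:main}. The
proof rests on two observations.
\begin{itemize}
\item
The sum $\dE(\rho)+S(\rho)$ depends only on $m(\rho)$. So the rI-closure has
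at most one point of each mean value, and it is enough to exhibit one. No upper
bound on this closure has to be proved, and bijectivity, the distance formula
and the maximum-entropy property come at once.
\item
After division by the largest Boltzmann weight, the behavior of the family at
infinity depends only on a direction and on one number $w\in[0,1]$. The norm
closure and the $(+1)$-closure are read off from the possible limits of $w$.
\end{itemize}

The proof in \cite{WK} uses perturbation theory in compressed algebras, the
faces of the state space, monotonicity of the relative entropy along
geodesics, the Pinsker-Csisz\'ar inequality, Wichmann's mean value chart and
a classification of the projections of a cone (Lemmas~8, 9, 12, 13, 16,
Propositions~10, 14 and Corollary~15 there). A differential inequality then
decides which half of the critical segment lies in $\overline\cE$. We need
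none of these tools, and none of the later general theory. The differential
inequality is replaced by $y\leq\sqrt{x^2+y^2}$. Our only inputs are two
textbook facts about states $\rho,\sigma$ of the same finite size, see
\cite{Wehrl}:
\begin{enumerate}
\item[(K)] Klein's inequality $S(\rho,\sigma)\geq0$ holds.
\item[(C)] The entropy $S$ is continuous, and
$S(\frac{\rho+\sigma}2)>\frac12\big(S(\rho)+S(\sigma)\big)$ if
$\rho\neq\sigma$.
\end{enumerate}

Sections~\ref{sec:disc} and~\ref{sec:minus} recover the other results of
\cite{WK} on the inference, the entropy distance and the closures of this
family (Corollaries~19, 20 and Theorems~21, 25 there). The statements are not
new; our contribution is the proof. The results of \cite{WK} about other
families are not treated.

%-----------------------------------------------------------
\section{Two formulas and some remarks}
\label{sec:formulas}
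%-----------------------------------------------------------

We fix the example and derive the formulas (\ref{eq:E}) and (\ref{eq:S}) on
which everything depends. Let
$\sigma_1:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma_2:=\left(\begin{smallmatrix}0&-{\rm i}\\{\rm i}&0\end{smallmatrix}\right)$.

\begin{Def}[\cite{WK}]
The \emph{Staffelberg family} $\cE$ is the Gibbsian family of the block
diagonal matrices $a_1:=\sigma_1\oplus0$ and $a_2:=\sigma_2\oplus1$.
\end{Def}

For real $\alpha$ put $n(\alpha):=(\sin\alpha,\cos\alpha)$ and
\[
\rho(\alpha):=\tfrac12(\id_2+\sin(\alpha)\sigma_1+\cos(\alpha)\sigma_2)\oplus0\,,
\qquad q:=0_2\oplus1\,.
\]
The matrices $\rho(\alpha)$, $\rho(\alpha+\pi)$ and $q$ are mutually orthogonal
projections of rank one, and
\begin{equation}
\label{eq:means}
m(\rho(\alpha))=n(\alpha)\,,\qquad m(q)=n(0)=(0,1)\,.
\end{equation}
Square brackets denote segments. The \emph{critical segment} is $[\rho(0),q]$.
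Its midpoint and the punctured circle are
\[
c:=\tfrac12(\rho(0)+q)\,,\qquad B:=\{\rho(\alpha)\mid0<\alpha<2\pi\}\,.
\]

Weis and Knauf work in a real *-algebra $\cA$ whose state space is the cone
${\rm conv}\{q,\rho(\alpha)\mid\alpha\in\bR\}$. Below, the state space $\cS$
may be either this cone or the set of all states in ${\rm Mat}(3,\bC)$. The
proofs are the same. They also use the orthogonal projection $\pi_V$, for the
scalar product $\tr(ab)$, onto
$V:={\rm span}_\bR\{a_1,a_2-\frac13\id_3\}$, and the \emph{mean value set}
$\bM(V):=\pi_V(\cS)$. The scalar products of $\pi_V(\rho)$ with these two basis
vectors are $m(\rho)-(0,\frac13)$. Hence a fixed affine bijection $V\to\bR^2$
takes $\pi_V(\rho)$ to $m(\rho)$, and we identify the two.

We write parameters in the form $\theta=(x,y)=r\,n(\alpha)$ with
$r=|\theta|$. Then
\begin{equation}
\label{eq:H}
H(\theta)\;:=\;xa_1+ya_2\;=\;r\rho(\alpha)-r\rho(\alpha+\pi)+yq
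\end{equation}
is a spectral decomposition with largest eigenvalue $r$, and
\[
Z(\theta)\;:=\;\tr e^{H(\theta)}\;=\;e^r+e^{-r}+e^y\,.
\]
The family $\cE$ consists of the states $E(\theta):=e^{H(\theta)}/Z(\theta)$.
Dividing numerator and denominator by $e^r$ gives the first formula,
\begin{equation}
\label{eq:E}
E(\theta)=\frac{\rho(\alpha)+e^{-2r}\rho(\alpha+\pi)+wq}{1+e^{-2r}+w}\,,
\qquad w:=e^{y-r}=e^{-r(1-\cos\alpha)}\in(0,1]\,.
\end{equation}
The second follows from $\ln E(\theta)=H(\theta)-\ln Z(\theta)\id_3$. For every
state $\rho$,
\begin{equation}
\label{eq:S}
S(\rho,E(\theta))\;=\;\ln Z(\theta)-\theta\cdot m(\rho)-S(\rho)\,.
\end{equation}
Finally, $Z=2\cosh r+e^y$ is smooth on $\bR^2$, because $\cosh r$ is a power
series in $x^2+y^2$. Its gradient is $(e^r-e^{-r})\,n(\alpha)+e^y\,n(0)$, so
(\ref{eq:means}) and (\ref{eq:E}) show
\begin{equation}
\label{eq:grad}
\nabla\ln Z(\theta)\;=\;m(E(\theta))\,.
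\end{equation}

\begin{Rem}
The decomposition (\ref{eq:H}) is taken from \cite{WK}, where a hyperbolic form
of (\ref{eq:E}) also appears. The parabolas in Step~4 below agree to leading
order with the curves used there. Equation (\ref{eq:S}) is the identity behind
the Gibbs variational principle. Dymetman \cite{Dymetman} develops the basic
theory of commutative exponential families from such an identity, and includes
the classical minimization argument that we use in Step~2. The entropy
difference in Lemma~\ref{lem:fiber} is known for all Gibbsian families as a
consequence of the projection theorem \cite{Weis_top,Weis_ext}. We reverse this
order and start from it.
\end{Rem}

%-----------------------------------------------------------
\section{Closures of the Staffelberg family}
\label{sec:closures}
%-----------------------------------------------------------

Section~\ref{sec:main} proves the closure theorem. Its consequences for the
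inference are drawn in Section~\ref{sec:disc}, and the $(-1)$-closure is
computed in Section~\ref{sec:minus}.

\subsection{The rI-closure, the $(+1)$-closure and the norm closure}
\label{sec:main}

Each of the two formulas yields one lemma.

\begin{Lem}
\label{lem:fiber}
Let $\tau\in\clI$ and let $\rho$ be a state with $m(\rho)=m(\tau)$. Then
$\dE(\rho)=S(\tau)-S(\rho)$, and this number is positive unless $\rho=\tau$.
\end{Lem}
\begin{proof}
The infimum of (\ref{eq:S}) over $\theta$ shows that $\dE+S$ depends only on
the mean value. Since $\dE(\tau)=0$, the formula follows. By (K) we have
$\dE\geq0$, so $\tau$ maximizes $S$ on the convex set of states of mean value
$m(\tau)$. By (C) there is no other maximizer.
\end{proof}

\begin{Lem}
\label{lem:limit}
Let $r\to\infty$ and $n(\alpha)\to n(\beta)$, where $0\leq\beta<2\pi$. If
$\beta\neq0$, then $E(\theta)\to\rho(\beta)$. If $\beta=0$ and $w\to w_0$, then
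\[
E(\theta)\;\to\;\frac{\rho(0)+w_0q}{1+w_0}\,.
\]
As $w_0$ runs from $0$ to $1$, this state runs through $[\rho(0),c]$ from
$\rho(0)$ to $c$.
\end{Lem}
\begin{proof}
Pass to the limit in (\ref{eq:E}). For $\beta\neq0$ we have
$r(1-\cos\alpha)\to\infty$ and therefore $w\to0$.
\end{proof}

\begin{Thm}[Weis and Knauf]
\label{thm:main}
The Staffelberg family has the following properties.
\begin{enumerate}[a)]
\item $\clp=\clI=\cE\cup B\cup\{c\}$.
\item $\overline\cE=\clI\cup[\rho(0),c]$.
\item $\dE(\rho)=S(\rho,c)$ for all $\rho\in[\rho(0),q]$.
\item $\pi_V$ maps $\clI$ bijectively onto $\bM(V)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Put $X:=\cE\cup B\cup\{c\}$ and let $D\subset\bR^2$ be the closed unit disk.

\smallskip\noindent\emph{Step 1: $X\subset\clI$.}
Clearly $\dE=0$ on $\cE$. Let $\tau=\rho(\alpha)$ if $0<\alpha<2\pi$, and
$\tau=c$ if $\alpha=0$. Then $m(\tau)=n(\alpha)$, so on the ray
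$\theta=r\,n(\alpha)$ equation (\ref{eq:S}) reads
\[
S(\tau,E(\theta))\;=\;\ln\big(1+e^{-2r}+e^{-r(1-\cos\alpha)}\big)-S(\tau)\,.
\]
As $r\to\infty$ this tends to $\ln1-0=0$ in the first case and to
$\ln2-\ln2=0$ in the second.

\smallskip\noindent\emph{Step 2: $m(X)=m(\cS)=D$.}
By (\ref{eq:H}) every state satisfies
$\theta\cdot m(\rho)=\tr(\rho H(\theta))\leq|\theta|$ for all $\theta$, hence
$m(\cS)\subset D$. By (\ref{eq:means}) the set $B\cup\{c\}$ is mapped onto the
unit circle. If $|v|<1$, then
\[
\ln Z(\theta)-\theta\cdot v\;\geq\;(1-|v|)\,|\theta|\,,
\]
so the left-hand side has a minimum at some $\theta\in\bR^2$. Its gradient
vanishes there, which by (\ref{eq:grad}) means $m(E(\theta))=v$.

\smallskip\noindent\emph{Step 3: The rI-closure and the entropy distance.}
Let $\rho\in\clI$. By Step~2 some $\tau\in X$ has the same mean value. By
Step~1 and Lemma~\ref{lem:fiber}, every such $\tau$ equals $\rho$. Thus
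$\clI=X$ and $m$ is injective on $X$, which together with Step~2 proves d).
A state $\rho\in[\rho(0),q]$ has the mean value of $c$, and $c$ acts as the
scalar $\frac12$ on the image of $\rho$. So Lemma~\ref{lem:fiber} gives
$\dE(\rho)=\ln2-S(\rho)=S(\rho,c)$, which is c).

\smallskip\noindent\emph{Step 4: The norm closure.}
Let $E(\theta_k)$ converge. If $(\theta_k)$ has a bounded subsequence, then the
limit lies in $\cE$. Otherwise $r\to\infty$, and along a subsequence both
$n(\alpha)$ and $w\in(0,1]$ converge. By Lemma~\ref{lem:limit} the limit lies in
$B\cup[\rho(0),c]$.

Conversely, the points of $B$ are limits along rays. For $\delta\geq0$ let
$r\to\infty$ along the curve $\cos\alpha=1-\delta/r$. Then $n(\alpha)\to n(0)$
while $w=e^{-\delta}$ stays constant. So Lemma~\ref{lem:limit} gives every point
of $[\rho(0),c]$ other than $\rho(0)$. Since $\overline\cE$ is closed, it
contains $\rho(0)$ too. This proves b).

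\smallskip\noindent\emph{Step 5: The $(+1)$-closure.}
Consider a line $\theta=\theta_0+t\,n(\beta)$ with $0\leq\beta<2\pi$. Limits at
finite $t$ lie in $\cE$, and reversing the direction exchanges $t\to\pm\infty$.
So let $t\to+\infty$. Then $r\to\infty$ and $n(\alpha)\to n(\beta)$. For
$\beta\neq0$ Lemma~\ref{lem:limit} gives the limit $\rho(\beta)$. For $\beta=0$
the coordinate $x$ is constant and $y\to\infty$, hence $r-y=x^2/(r+y)\to0$. Thus
$w\to1$ and the limit is $c$. This shows $\clp=X$ and completes a).
\end{proof}

\begin{Rem}
The level sets $w=e^{-\delta}$, $\delta>0$, are the confocal parabolas
$x^2=2\delta y+\delta^2$. A straight line going to infinity eventually stays
inside all of them or leaves each of them, so that $w$ tends to $1$ or to $0$.
This is why the states strictly between $\rho(0)$ and $c$ are norm limits of
the family but not limits of $(+1)$-geodesics.
\end{Rem}

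\subsection{Maximum entropy and the two discontinuities}
\label{sec:disc}

We identify the inference and then show that it jumps.

\begin{Cor}
\label{cor:maxent}
For both choices of $\cS$, the inference $\rho^*:D\to\cS$ is the inverse of
$m|_{\clI}$. In particular $\clI$ is the set of maximum-entropy states, and
$\rho^*$ maps the open disk onto $\cE$.
\end{Cor}
\begin{proof}
By Lemma~\ref{lem:fiber} each point of $\clI$ is the unique entropy maximizer
for its mean value, and by Theorem~\ref{thm:main}~d) every mean value occurs.
The singular states $B\cup\{c\}$ correspond to the unit circle, so $\cE$
corresponds to the open disk.
\end{proof}

\begin{Cor}
\label{cor:disc}
The entropy distance $\dE$ is discontinuous at $\rho(0)$. The restriction of
$\rho^*$ to the open disk has no continuous extension to the point
$m(\rho(0))=(0,1)$.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:main} we have $\dE(\rho(\alpha))=0$ for $0<\alpha<2\pi$, but
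$\dE(\rho(0))=\ln2$. Each $\tau\in[\rho(0),c]$ is the limit of a sequence
$\tau_k\in\cE$. The points $m(\tau_k)$ lie in the open disk and tend to $(0,1)$,
while $\rho^*(m(\tau_k))=\tau_k\to\tau$. So $\rho^*$ has more than one limiting
value at $(0,1)$.
\end{proof}

\subsection{The $(-1)$-closure}
\label{sec:minus}

Weis and Knauf obtain the next result from the asymptotic slopes of
$(+1)$-geodesics. Weis \cite{Weis_cont} later proved for all Gibbsian families
that the $(-1)$-closure is the set of maximum-entropy states, using the
continuity of $\rho^*$ on polytopes. For a segment, the following standard
mixing argument is enough.

\begin{Thm}[Weis and Knauf]
The Staffelberg family satisfies $\clm=\clI$.
\end{Thm}
\begin{proof}
Let $u,v\in D$ and put $v_\lambda:=(1-\lambda)u+\lambda v$ for $0<\lambda<1$.
The state $(1-\lambda)\rho^*(u)+\lambda\rho^*(v)$ has mean value $v_\lambda$,
hence
\[
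S(\rho^*(v_\lambda))\;\geq\;S\big((1-\lambda)\rho^*(u)+\lambda\rho^*(v)\big)
\;\longrightarrow\;S(\rho^*(u))\qquad(\lambda\to0)\,.
\]
Every accumulation point of $\rho^*(v_\lambda)$ for $\lambda\to0$ therefore has
mean value $u$ and entropy at least $S(\rho^*(u))$, so it equals $\rho^*(u)$.
As $\cS$ is compact, $\rho^*(v_\lambda)\to\rho^*(u)$.

By Corollary~\ref{cor:maxent} the $(-1)$-geodesics are the images under $\rho^*$
of open segments in the open disk. We have just seen that their limit points
lie in $\rho^*(D)=\clI$. Taking $v=0$ and $|u|=1$ shows that every point of
$\clI\setminus\cE$ is such a limit point.
\end{proof}

\end{document}
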